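# Steady states of a gas heated by radiation: existence, uniqueness and non-uniqueness for the full nonlinear problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Velázquez derived an Euler system for a two-level gas in local thermodynamic equilibrium, coupled to radiation. They proved existence and uniqueness of steady states at rest in two approximations. We study the system without approximation. We prove existence for every mass and all nonzero integrable incoming radiation. We prove uniqueness, for every mass and every bounded convex domain, under an explicit condition on the radiation. We show that uniqueness fails in general, even for smooth positive data on an ellipsoid. For grey radiative transfer with opacity $T^{-q}$, $q\ge0$, the incoming radiation always determines the temperature if and only if $q\le4$.

## 1. The problem and the results

### 1.1 The model

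Let $\Omega\subset\mathbb R^3$ be bounded, open and convex, with diameter $d$. Write $\langle\cdot\rangle$ for the average over $n\in\mathbb S^2$. The steady states at rest in [JV1, §3.1] satisfy

$$
n\cdot\nabla G=\epsilon_0\rho\big[e^{-2\epsilon_0/T}(1+G)-G\big],\quad \operatorname{div}\langle nG\rangle=0,\quad \tilde\rho\,T=2p,\quad \int_\Omega\tilde\rho=M,
$$

where $\tilde\rho=\rho(1+e^{-2\epsilon_0/T})$ is the total density. The mass $M$ and the incoming radiation $f\ge0$ are given. The constant pressure $p$ is unknown.

Put $w=(e^{2\epsilon_0/T}-1)^{-1}$, $m=\epsilon_0M$, and

$$
L(t)=\log(1+1/t),\qquad k(t)=\frac{L(t)}{1+2t}.\tag{1}
$$

Then $\epsilon_0\tilde\rho=pL(w)$, and the system becomes

$$
n\cdot\nabla G=p\,k(w)(w-G),\qquad \langle G\rangle=w,\qquad G=f\ \text{ on the incoming boundary},\tag{2}
$$

$$
p\int_\Omega L(w)\,dx=m.\tag{3}
$$

We call (1)–(3) the **gas problem**. Equation (2) alone, with $p=1$ and a general positive $k$, is the **grey problem**. There $G$ is the frequency-integrated intensity and $w$ is a constant multiple of $T^4$.

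We extend $f$ to $\Omega\times\mathbb S^2$ so that $f(\cdot,n)$ is constant on chords of direction $n$. Its essential infimum and supremum are $f_-$ and $f_+$. Let $s(x,n)$ be the distance from $x$ to $\partial\Omega$ in the direction $-n$. Given $p$ and $w$, set $\kappa=pk(w)$ and $\tau(x,n)=\int_0^{s(x,n)}\kappa(x-tn)\,dt$, and define

$$
G(x,n)=f(x,n)e^{-\tau(x,n)}+\int_0^{s(x,n)}(\kappa w)(x-tn)\,e^{-\int_0^t\kappa(x-t'n)dt'}dt,\qquad \mathcal T_pw=\langle G\rangle.\tag{4}
$$

A **solution** of (2) is a function $w\in L^1(\Omega)$ with $\operatorname{ess\,inf}w>0$ and $\mathcal T_pw=w$. In the grey problem we also require $w$ to be bounded.

### 1.2 Previous results

Jang and Velázquez [JV1, §3] prove existence and uniqueness for two approximations of the gas problem. One is the linearization about a constant state in a slab. The other is a low-temperature limit with constant absorption, in a slab or in a convex $C^1$ domain with $f=f(n)$. Coefficients that depend on frequency but not on temperature are treated in [JV2] and [GPi].

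The strongest stationary result I know for temperature-dependent coefficients is due to Demattè, Jang and Velázquez [DJV]. They prove existence for bounded data depending only on direction, on domains with strictly positive curvature. The opacity is a given bounded, strictly positive $C^1$ function of $T$. They also allow scattering and a factorized frequency dependence. They ask whether the temperature is uniquely determined, but their theorems give existence only. Those theorems do not cover the gas problem, where $k$ is unbounded and $p$ depends nonlocally on $w$.

For the time-dependent equations, Mercier [Me] and Golse–Perthame [GPe] developed an $L^1$ theory under monotonicity assumptions. In the grey case these say that $k$ decreases and $tk(t)$ increases. Existence without monotonicity is proved in [BGPS]. Golse [Go] treats the stationary half-space problem. Multiple equilibria have been found numerically in irradiated atmospheres [HBS], through a frequency-dependent effect that is absent from (2).

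### 1.3 New results

**Theorem 1 (existence).** Let $m>0$. The gas problem has a solution if and only if $0<\int_\Omega\langle f\rangle\,dx<\infty$. Every solution satisfies $w\le\langle f\rangle+pd$. In particular, if $f=f(n)\in L^1(\mathbb S^2)$, then $T$ and $\tilde\rho$ are bounded above and below by positive constants.

Define $V=-k/k'$ for the function $k$ in (1), that is,

$$
\frac1{V(t)}=\frac1{t(1+t)L(t)}+\frac2{1+2t}.
$$

**Theorem 2 (uniqueness).**

(a) Suppose that $0<f_+<\infty$ and

$$
f_+-f_-\le V(f_+).\tag{5}
$$

Then the gas problem has exactly one solution for every $m>0$. The pressure increases strictly with $m$, and so does the density, almost everywhere. Condition (5) holds if $f_+\le 3/8$, and also if $f_+\le2f_-$.

(b) Consider the slab $(0,\ell)\times\mathbb R^2$, with (3) read per unit area. For every $m>0$ and every nonzero $0\le f=f(n)\in L^1(\mathbb S^2)$, there is exactly one solution with $w=w(x_1)$ bounded.

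The two regimes of [JV1], small oscillation of $f$ and small amplitude of $f$, both fall under (5). Outside a slab, some restriction on $f$ is necessary.

**Theorem 3 (non-uniqueness).** There are an ellipsoid $\Omega$, a positive function $f=f(n)\in C^\infty(\mathbb S^2)$ and a nonempty open interval of masses for which the gas problem has at least two solutions with different temperatures.

**Theorem 4 (sharp threshold for the grey problem).** Let $k(t)=t^{-\alpha}$ with $\alpha\ge0$, so that the opacity is proportional to $T^{-4\alpha}$.

(a) If $\alpha\le1$, the grey problem has exactly one solution for every $\Omega$ and every $f$ with $0<f_-\le f_+<\infty$.

(b) If $\alpha>1$, it has at least two solutions for some ellipsoid and some smooth positive $f=f(n)$.

In (b) we may change $k$ outside the ranges of the two solutions, making it smooth, bounded and bounded away from zero. Thus **uniqueness is false under the hypotheses of [DJV]**. Part (a) is an application of Mercier's method and is included to show that (b) is sharp. I do not claim that (5) is optimal.

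## 2. Preliminaries

For $g\ge0$, Fubini's theorem and polar coordinates give

$$
\int_\Omega\int_0^{s(x,n)}g(x-tn)\,dt\,dx\le d\int_\Omega g,\qquad
\Big\langle\int_0^{s(x,n)}g(x-tn)\,dt\Big\rangle=\int_\Omega\frac{g(y)\,dy}{4\pi|x-y|^2}.\tag{6}
$$

The function $L$ is convex and decreasing, and $tL(t)\le1\le(1+t)L(t)$. Hence the function $k$ in (1) is a decreasing diffeomorphism of $(0,\infty)$, with $tk(t)\le1$ and $V(t)\ge t/2$. It follows that $k(t)$ and $tk(t)$ are bounded and Lipschitz on $[\eta,\infty)$ for each $\eta>0$.

As in [BGPS], compactness comes from the velocity averaging lemma [GLPS]:

$$
\|\langle g\rangle\|_{H^{1/2}(\mathbb R^3)}\le C\big(\|g\|_{L^2(\mathbb R^3\times\mathbb S^2)}+\|n\cdot\nabla g\|_{L^2(\mathbb R^3\times\mathbb S^2)}\big).
$$

**Lemma 1.** Let $f\in L^1(\Omega\times\mathbb S^2)$ and $P>0$. Suppose that $k(t)$ and $tk(t)$ are bounded and Lipschitz on a closed interval $J\subset(0,\infty)$. Then $(p,w)\mapsto\mathcal T_pw$ is continuous from $[0,P]\times L^1(\Omega;J)$ to $L^1(\Omega)$, and its range is relatively compact.

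*Proof.* Replacing $f$ by $\min(f,N)$ changes $\mathcal T_pw$ by at most $\int_\Omega\langle(f-N)_+\rangle$ in $L^1$, uniformly in $(p,w)$. So we may assume that $f$ is bounded. For two pairs $(p,w)$ and $(p',w')$, formula (4) then gives

$$
|G-G'|\le C\int_0^{s}\big(|\kappa-\kappa'|+|\kappa w-\kappa'w'|\big)(x-tn)\,dt.
$$

Continuity follows from (6).

Both $G$ and $n\cdot\nabla G=\kappa w-\kappa G$ are uniformly bounded. Applying the averaging lemma to $\chi G$, with $\chi\in C_c^\infty(\Omega)$, bounds $\langle G\rangle$ in $H^{1/2}_{\rm loc}$. Together with the $L^\infty$ bound, this gives compactness. ∎

**Lemma 2.** If $f$ is bounded, every bounded solution of (2) satisfies $f_-\le w\le f_+$ and $f_-\le G\le f_+$.

*Proof.* By (4), $G\le f_+e^{-\tau}+\|w\|_\infty(1-e^{-\tau})$, and $e^{-\tau}\ge c>0$. If $\|w\|_\infty>f_+$, averaging gives $w\le\|w\|_\infty-c(\|w\|_\infty-f_+)$, which is impossible. So $w\le f_+$, and then $G\le f_+$. The lower bounds are proved in the same way. ∎

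## 3. Proof of Theorem 1

For any solution, (4) and $\kappa w\le p$ give

$$
e^{-d\|\kappa\|_\infty}\langle f\rangle\le w\le\langle f\rangle+pd.
$$

So $f$ must be integrable, and Lemma 2 excludes $f=0$.

Conversely, let $f$ be integrable and nonzero. Write $[g]=|\Omega|^{-1}\int_\Omega g$, and put

$$
\bar m=\frac m{|\Omega|},\quad f_1=\min(f,1),\quad \beta=[\langle f_1\rangle],\quad a_0=\beta e^{-d\bar m/\beta},\quad a_1=[\langle f\rangle]+d\bar m .
$$

For $0<\eta\le a_0$, define

$$
\mathcal C=\{w\in L^1(\Omega):\ w\ge\eta,\ \ [w]\le a_1,\ \ [\min(w,1)]\ge a_0\}.
$$

This set is closed and convex, and contains the constant $a_0$.

For $w\in\mathcal C$, let $p=p(w)=\bar m/[L(w)]$, so that (3) holds. The function $p(w)$ is continuous on $\mathcal C$. By monotonicity of $L$ and Jensen's inequality,

$$
\bar m/L(\eta)\le p\le P:=\bar m/L(a_1).
$$

Since $\kappa(1+2w)=pL(w)$, we also have

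$$
[\kappa]\le\bar m,\qquad[\kappa w]\le\bar m,\qquad\kappa\le PL(\eta).\tag{7}
$$

We show that $\hat w=\mathcal T_{p(w)}w$ belongs to $\mathcal C$ when $\eta$ is small.

*The integral conditions.* By (6) and (7), $[\hat w]\le a_1$ and $[\langle\tau\rangle]\le d\bar m$. Jensen's inequality for the probability density $f_1/\beta$ gives

$$
[\min(\hat w,1)]\ge[\langle f_1e^{-\tau}\rangle]\ge\beta\exp\big(-[\langle\tau\rangle]/\beta\big)\ge a_0 .
$$

*The pointwise condition.* The constants below do not depend on $\eta$ or $w$. We have $|\{w\ge a_0/2\}|\ge a_0|\Omega|/2$ and $|\{w>4a_1/a_0\}|\le a_0|\Omega|/4$. Hence the set

$$
\Sigma=\{a_0/2\le w\le4a_1/a_0\}
$$

has measure at least $a_0|\Omega|/4$, and $\kappa w\ge cp$ on $\Sigma$.

Fix $x$ and write $n_y=(x-y)/|x-y|$. Keep only the second term of (4), and use polar coordinates and Jensen's inequality:

$$
\hat w(x)\ge\frac{cp}{4\pi d^2}\int_\Sigma e^{-\tau(x,n_y)}dy\ge c'p\,e^{-C\langle\tau\rangle(x)}.
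$$

Here we used $\int_\Omega\tau(x,n_y)\,dy\le\frac43\pi d^3\langle\tau\rangle(x)$.

Splitting the second integral of (6) at $|x-y|=r$ and using (7) gives

$$
\langle\tau\rangle(x)\le rPL(\eta)+m/r^2 .
$$

With $r=1/(2CP)$ we obtain

$$
\hat w\ge c''\,\frac{e^{-L(\eta)/2}}{L(\eta)}=\frac{c''}{L(\eta)}\Big(\frac\eta{1+\eta}\Big)^{1/2},
$$

which is at least $\eta$ when $\eta$ is small.

By Lemma 1 and Schauder's theorem, $w\mapsto\hat w$ has a fixed point in $\mathcal C$. It solves (2) and (3). ∎

## 4. Uniqueness

### 4.1 Comparison at fixed pressure

The next lemma uses the $L^1$ sign argument of [Me]; see also [GPi, §3].

**Lemma 3.** Let $f$ be bounded and put $Q(t,g)=pk(t)(t-g)$. Assume that $Q(\cdot,g)$ is nondecreasing on $[f_-,f_+]\setminus\{0\}$ for every $g\in[f_-,f_+]$. Let $(w,G)$ be a bounded solution of (2).

Let $u(x)$ and $F(x,n)$ take values in $[f_-,f_+]$, with $\operatorname{ess\,inf}u>0$ and $F$ Lipschitz along almost every chord. Suppose that

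$$
n\cdot\nabla F\le Q(u,F),\qquad u\le\langle F\rangle,\qquad F\le f\ \text{ on the incoming boundary}.
$$

Then $u\le w$ almost everywhere.

*Proof.* Put $Z=F-G$, $R=Q(u,F)-Q(w,G)$ and $\kappa=pk(w)$. Then $\langle R\rangle\le0$. The quantity

$$
R+\kappa Z=Q(u,F)-Q(w,F)
$$

is nonpositive where $u\le w$ and nonnegative where $u>w$.

Let $I=\langle R\,1_{Z>0}\rangle$. Where $u\le w$, we have $I\le-\kappa\langle Z_+\rangle\le0$. Where $u>w$, we have $R\ge0$ on $\{Z\le0\}$, so $I\le\langle R\rangle\le0$.

Now $n\cdot\nabla Z_+\le R\,1_{Z>0}$, and $Z_+$ vanishes at the entrance of almost every chord. Therefore

$$
0\le\int_\Omega\langle n\cdot\nabla Z_+\rangle\le\int_\Omega I\le0 .
$$

Equality throughout has three consequences:

- $Z_+$ vanishes at the exit of almost every chord;
- $n\cdot\nabla Z_+=R\,1_{Z>0}$ almost everywhere;
- $Z_+=0$ almost everywhere on $\{u\le w\}$.

The last two imply $n\cdot\nabla Z_+\ge-\kappa Z_+$. Thus $e^\tau Z_+$ is nondecreasing along almost every chord and vanishes at its exit. So $Z_+=0$, and $u\le\langle F\rangle\le\langle G\rangle=w$. ∎

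*Proof of Theorem 4(a).* By (4), $\mathcal T_1$ preserves $\{f_-\le w\le f_+\}$, so Lemma 1 and Schauder's theorem give a solution. For $0\le\alpha\le1$, the function $Q(t,g)=t^{1-\alpha}-gt^{-\alpha}$ is nondecreasing in $t$. Lemmas 2 and 3 give uniqueness. ∎

### 4.2 Comparison of different pressures

Equation (2) is not monotone in $p$, because $w-G$ changes sign. We compensate for a change of pressure by a convex transformation of the intensity. For the rest of Section 4, $k$ is given by (1).

**Lemma 4.** The function $V$ is concave. For $r\ge0$, the function $\phi_r(t)=k^{-1}(e^rk(t))$ is increasing and convex on $(0,\infty)$. If $r>0$, then $\phi_r(t)<t$.

*Proof.* Write $V=V_1V_2/(V_1+V_2)$, with $V_1=t(1+t)L$ and $V_2=t+\frac12$. Convexity of $1/t$ gives

$$
V_1''=2\int_t^{t+1}\frac{dt'}{t'}-\frac1t-\frac1{1+t}\le0 .
$$

The function $xy/(x+y)$ is concave and increasing in each variable on $(0,\infty)^2$. So $V$ is concave.

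Only the convexity of $\phi_r$ needs further proof. We have $\partial_r\phi_r=-V(\phi_r)$ and $\phi_0(t)=t$. Differentiating twice in $t$,

$$
\partial_r\phi_r''=-V'(\phi_r)\phi_r''-V''(\phi_r)(\phi_r')^2\ge-V'(\phi_r)\phi_r''.
$$

Since $\phi_0''=0$, it follows that $\phi_r''\ge0$. ∎

*Proof of Theorem 2(a).* The concave function $V(t)-t+f_-$ is nonnegative as $t\downarrow f_-$ and, by (5), at $t=f_+$. So it is nonnegative between these points. For $g\ge f_-$ and $t\in(f_-,f_+]$, it follows that

$$
\partial_tQ(t,g)=pk(t)\Big(1-\frac{t-g}{V(t)}\Big)\ge0 .
$$

Thus Lemma 3 applies for every $p$.

Let $(w_i,G_i)$ solve (2) with pressures $p_1\le p_2$. They are bounded, since $w_i\le f_++p_id$, so Lemma 2 applies. Put $\phi=\phi_{\log(p_2/p_1)}$, extended by $\phi(0)=0$. Then $p_1k(\phi(t))=p_2k(t)$. Set

$$
\Phi=\max(\phi,f_-),\qquad F=\Phi(G_2),\qquad u=\Phi(w_2).
$$

The function $\Phi$ is convex and Lipschitz on $[f_-,f_+]$, and $f_-\le\Phi(t)\le t$ there. Hence $F\le f$ on the incoming boundary, and $u\le\langle F\rangle$ by Jensen's inequality. The chain rule and convexity give

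$$
n\cdot\nabla F\le p_2k(w_2)(u-F)=p_1k(\phi(w_2))(u-F)\le p_1k(u)(u-F).
$$

The last step is an equality unless $\phi(w_2)<f_-$. In that case $u=f_-\le F$ and $k(\phi(w_2))\ge k(u)$, so the inequality still holds.

Lemma 3 now gives $\phi(w_2)\le w_1$. If $p_1=p_2$, symmetry gives $w_1=w_2$. If $p_1<p_2$, then almost everywhere

$$
p_1L(w_1)\le p_1L(\phi(w_2))=p_2k(w_2)\big(1+2\phi(w_2)\big)<p_2L(w_2).
$$

So the density, and hence the mass, increases strictly with the pressure. With Theorem 1, this proves existence, uniqueness and monotonicity in $m$.

Finally, $V(t)\ge t/2$ shows that (5) holds if $f_+\le2f_-$. The inequality $V(t)\ge t$ is equivalent to $(1+t)L(t)\ge1+2t$. It holds at $t=3/8$ because $\log(11/3)>14/11$. By concavity it holds on $(0,3/8]$. ∎

*Proof of Theorem 2(b).* Use the optical depth $t=\int_0^{x_1}\kappa$ as variable, and let $(0,a)$ be its range. Then $\mathcal T_pw=w$ becomes

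$$
w(t)=\big\langle f1_{n_1>0}\,e^{-t/n_1}+f1_{n_1<0}\,e^{-(a-t)/|n_1|}\big\rangle+\int_0^a\mathcal E(t-t')w(t')\,dt',
$$

where $\mathcal E(t)=\frac12\int_0^1e^{-|t|/c}\,dc/c$. This kernel is positive and even, with integral $1$. So the equation is a contraction on $L^\infty(0,a)$. Its unique solution $w_a$ is at least $\langle fe^{-a/|n_1|}\rangle>0$.

The mass condition reads

$$
m=a+2\int_0^aw_a\,dt .
$$

Expand $w_a$ in its Neumann series, and reflect the contribution of $n_1<0$ about $a/2$. This gives

$$
\int_0^aw_a=\sum_{j\ge0}\int_{(0,a)^{j+1}}\mathcal E(t_0-t_1)\cdots\mathcal E(t_{j-1}-t_j)\,\langle fe^{-t_j/|n_1|}\rangle\,dt_0\cdots dt_j .
$$

The integrands are nonnegative and independent of $a$, and the sum is finite for every $a$. So it is continuous and increasing in $a$, and tends to $0$ as $a\to0$. Therefore each $m>0$ corresponds to exactly one $a$. The relations

$$
p\ell=\int_0^a\frac{dt}{k(w_a)},\qquad p\,x_1=\int_0^t\frac{dt'}{k(w_a)}
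$$

then determine $p$ and $w(x_1)$, and conversely they define a solution. ∎

## 5. Non-uniqueness

We illuminate a thin ellipsoid by two opposite narrow beams and an isotropic background $b$. Almost all re-emitted radiation escapes through the sides. In the limit, each chord parallel to the axis obeys a scalar equation $\Lambda(h)=\text{const}$, and $\Lambda$ need not be monotone.

Smooth beams couple neighbouring chords. The main step is to construct an opaque core that survives this coupling. It gives two disjoint invariant order intervals, a standard source of multiple fixed points [Am].

Throughout this section $\alpha>1$, $x=(y,z)\in\mathbb R^2\times\mathbb R$, and $B$ is the unit ball.

### 5.1 Two exactly opposite beams

For $b>0$, define

$$
\Lambda(h)=\int_0^h(b+2e^{-h}\cosh t)^\alpha\,dt .
$$

For $h\ge0$ and $|z|\le1$, define $\zeta=\zeta(h,z)\in[-1,1]$ by

$$
\int_0^\zeta(b+2e^{-h}\cosh ht)^\alpha dt=z\int_0^1(b+2e^{-h}\cosh ht)^\alpha dt .
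$$

The function $\zeta$ is smooth in $(b,h,z)$ and odd in $z$. Put

$$
\tau_h(z)=h(1+\zeta),\qquad K(h,z)=\partial_z\tau_h(z),\qquad E(h,z)=b+e^{-\tau_h(z)}+e^{-\tau_h(-z)}.
$$

Then $\tau_h(-1)=0$, $\tau_h(z)+\tau_h(-z)=2h$ and $E=b+2e^{-h}\cosh h\zeta$. Differentiating the definition of $\zeta$ gives

$$
K(h,z)\,E(h,z)^\alpha=\Lambda(h).\tag{8}
$$

In particular $K\ge0$ and $K(0,z)=0$.

We claim that

$$
\Lambda'(h)=0\quad\Longrightarrow\quad\partial_hK(h,z)>0\ \text{ for all }|z|\le1.\tag{9}
$$

Indeed, $\partial_z\tau_h=\Lambda(h)(b+e^{-\tau_h}+e^{\tau_h-2h})^{-\alpha}$. At a critical point of $\Lambda$, the function $\partial_h\tau_h$ therefore solves a scalar linear differential equation in $z$ with the positive source $2\alpha\Lambda E^{-\alpha-1}e^{\tau_h-2h}$. It vanishes at $z=-1$, so it is positive for $z>-1$. Hence $\partial_hE<0$, and (8) gives (9).

### 5.2 Beams of positive width

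Fix a probability measure $\mu$ on $\mathbb R^2$ with a smooth radial density supported in the unit disc. Let $0\le\delta\le1$, and let $\kappa\ge0$ be bounded and vanish for $|z|>1$. Define

$$
W_\delta[\kappa](x)=b+\sum_\pm\int\exp\Big(-\int_0^\infty\kappa\big(x-t(\delta\xi,\pm1)\big)dt\Big)d\mu(\xi).
$$

The map $W_\delta$ reverses order and takes values in $[b,b+2]$. It is Lipschitz in the supremum norm, uniformly in $\delta$.

For $0\le H\in C_c^\infty(\mathbb R^2)$, put $\kappa_H(y,z)=K(H(y),z)1_{|z|\le1}$.

**Lemma 5.** For $|z|\le1$,

$$
\kappa_HW_1[\kappa_H]^\alpha=\Lambda(H(y))-A(H(y),z)\,\Delta H(y)+O\big(\|\nabla H\|_\infty^2+\|\nabla^3H\|_\infty\big).
$$

The function $A$ is continuous in $(b,h,z)$, and $A(h,z)>0$ whenever $\Lambda'(h)=0$. The error is uniform when $H$ is bounded by a fixed constant and $b$ lies in a compact subset of $(0,\infty)$.

*Proof.* Let $h=H(y)$. For $0\le t\le2$ and $|\xi|\le1$, the difference $H(y-t\xi)-h$ is $O(\|\nabla H\|_\infty)$. The two line integrals in $W_1$ therefore equal

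$$
\tau_h(\pm z)+\int_0^{1\pm z}\partial_hK(h,z\mp t)\,\big(H(y-t\xi)-h\big)\,dt+O(\|\nabla H\|_\infty^2).
$$

By Taylor's formula and radial symmetry,

$$
\int\big(H(y-t\xi)-h\big)\,d\mu=c_\mu t^2\Delta H(y)+O(\|\nabla^3H\|_\infty),\qquad c_\mu=\tfrac14\int|\xi|^2d\mu .
$$

Expand the exponentials, and then the power $\alpha$, to first order. Both remainders are $O(\|\nabla H\|_\infty^2)$. Using (8), we obtain the formula with

$$
A=c_\mu\,\alpha KE^{\alpha-1}\sum_\pm e^{-\tau_h(\pm z)}\int_0^{1\pm z}t^2\,\partial_hK(h,z\mp t)\,dt .
$$

Positivity follows from (9). ∎

### 5.3 Choice of the background

We treat two cases in parallel. Each has a local maximum $h_*$ of $\Lambda$ and a small parameter $\sigma$.

**Case I (for Theorem 4(b)).** When $b=0$, we have $\Lambda(h)=\int_0^h(e^{-t}+e^{t-2h})^\alpha dt$. This tends to $1/\alpha$ as $h\to\infty$, by dominated convergence. On the other hand, $(x+y)^\alpha\ge x^\alpha+\alpha x^{\alpha-1}y$ gives

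$$
\Lambda(h)\ge\frac1\alpha+e^{-\alpha h}\Big(\alpha\int_0^he^{(\alpha-2)t}dt-\frac1\alpha\Big).
$$

The last integral is at least $1-e^{-h}$, and $\alpha>1$. So $\Lambda(h)>1/\alpha$ for large $h$, and $\Lambda$ must decrease somewhere.

Fix $b>0$ so small that this remains true. The function $\Lambda$ is analytic and $\Lambda'(0)>0$. Let $h_*$ be the first point at which $\Lambda'$ changes sign. It is a strict local maximum. In this case $\sigma>0$ is a free small parameter.

**Case II (for Theorem 3).** Let $\alpha=2$. Direct computation gives

$$
\Lambda'(h)=b^2+2e^{-2h}(2b+1-2h+e^{-2h}),\qquad\Lambda''(h)=8e^{-2h}(h-e^{-2h}-b-1).
$$

So $\Lambda'$ has exactly one critical point, a nondegenerate minimum. The minimum value is continuous and strictly increasing in $b$. It is negative for $b=0$, as $h=1$ shows. It is positive for $b=1$, since $4he^{-2h}<1$. Hence it vanishes for a unique $b_c\in(0,1)$. Let $h_c$ be the corresponding minimum point, and put $c_0=\Lambda'''(h_c)/6>0$, evaluated at $b=b_c$.

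For $b$ slightly below $b_c$, the function $\Lambda'$ has exactly two zeros, $h_*$ and $h_*+2\sigma$. This defines $\sigma>0$. Both zeros tend to $h_c$ as $b\uparrow b_c$, so taking $\sigma$ small means taking $b$ close to $b_c$.

The remainder formula for linear interpolation gives $\Lambda'(h_*+\sigma u)=(3c_0+o(1))\sigma^2u(u-2)$. Integrating,

$$
\Lambda(h_*+\sigma u)-\Lambda(h_*)=c_0\sigma^3u^2\big(u-3+o(1)\big),\tag{10}
$$

uniformly for $|u|\le4$ as $\sigma\to0$.

**Common properties.** In both cases, the following hold for small $\sigma$.

(i) $\Lambda$ is increasing on $[0,h_*]$, and $\Lambda(h_*+\sigma u)\le\Lambda(h_*)-\sigma^3\omega(u)$ for $-1\le u\le2$. Here $\omega\ge0$ is continuous and vanishes only at $0$. In Case I we define $\omega$ by equality. In Case II we take $\omega(u)=c_0u^2/2$, which does not depend on $\sigma$.

(ii) For $|h-h_*|\le2\sigma$ and $|z|\le1$, we have $\partial_hK(h,z)>0$ and $A(h,z)\ge c>0$, with $c$ independent of $\sigma$. This follows from (9) and Lemma 5, by continuity at $(b,h_*)$ in Case I and at $(b_c,h_c)$ in Case II.

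### 5.4 An opaque core

**Lemma 6.** For all small $\sigma$ there are $\gamma>0$ and $0\le H\in C_c^\infty(\mathbb R^2)$ such that $H(0)=h_*+2\sigma$ and

$$
\kappa_HW_1[\kappa_H]^\alpha\le\Lambda(h_*)-3\gamma\sigma^3 .
$$

In Case II, $\gamma$ does not depend on $\sigma$.

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R^2)$ with $0\le\chi\le1$ and $\chi=1$ on $|y|\le2$. Put $U=3\chi e^{-|y|^2}-1$. Then $-1\le U\le2=U(0)$. The zero set of $U$ is the circle $|y|^2=\log3$, and on it $\Delta U=4(\log3-1)>0$.

For $0<\theta\le1$, set

$$
H(y)=(h_*-\sigma)\,\chi(\theta\sigma^2y)+\sigma\big(1+U(\theta\sigma y)\big),\qquad u=U(\theta\sigma y).
$$

Take $\sigma$ so small that $\chi(\sigma\,\cdot)=1$ on the support of $\chi$. At each point, either $H=h_*+\sigma u$, or else $u=-1$ and $0\le H\le h_*-\sigma$. In both situations (i) gives $\Lambda(H)\le\Lambda(h_*)-\sigma^3\omega(u)$. Moreover,

$$
\|\nabla H\|_\infty^2+\|\nabla^3H\|_\infty=O(\theta^2\sigma^4),\qquad
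\Delta H=\theta^2\sigma^3(\Delta U)(\theta\sigma y)+O(\theta^2\sigma^4).
$$

By Lemma 5, with $C$ independent of $\sigma$ and $\theta$,

$$
\kappa_HW_1[\kappa_H]^\alpha\le\Lambda(h_*)-\sigma^3\Big\{\omega(u)+\theta^2\big(A(H,z)(\Delta U)(\theta\sigma y)-C\sigma\big)\Big\}.
$$

By (ii), there are $u_0\in(0,1)$ and $c_1>0$, independent of $\sigma$ and $\theta$, such that $A\,\Delta U\ge2c_1$ wherever $|u|\le u_0$. If $C\sigma\le c_1$, the expression in braces is at least $c_1\theta^2$ there.

Elsewhere it is at least $\min_{|u|\ge u_0}\omega-C'\theta^2$. Choose $\theta$ so small that this is also at least $c_1\theta^2$, and put $\gamma=c_1\theta^2/3$. In Case II this choice does not depend on $\sigma$. ∎

Define the positive numbers

$$
\lambda_1=\Lambda(h_*)-2\gamma\sigma^3<\lambda_2=\Lambda(h_*)-\gamma\sigma^3 .
$$

### 5.5 A mass inequality in Case II

Let $h^-(t)$ and $h^+(t)$ be the smallest and largest nonnegative roots of $\Lambda(h)=t$. They exist for $t\ge0$, because $\Lambda(0)=0$ and $\Lambda(h)\ge b^2h$. Put

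$$
\psi(h)=2bh+2(1-e^{-2h}),\qquad m^\pm(\lambda)=2\pi\int_0^1\psi\big(h^\pm(\lambda\ell)\big)\,\ell\,d\ell .
$$

**Lemma 7.** For small $\sigma$, we have $m^+(\lambda_1)<m^-(\lambda_2)$.

*Proof.* The roots $h^\pm(t)$ differ only when $\Lambda(h_*+2\sigma)\le t\le\Lambda(h_*)$. By (10), this interval has length $O(\sigma^3)$. Taking $u=-2$ and $u=4$ in (10) shows that, for such $t$, both roots lie in $[h_*-2\sigma,h_*+4\sigma]$. Since $\lambda_1$ stays away from zero and $\psi'$ is bounded,

$$
m^+(\lambda_1)-m^-(\lambda_1)=O(\sigma^4).
$$

Next, $h^-$ is increasing and $|\Lambda'|\le C$. So $h^-(t')-h^-(t)\ge(t'-t)/C$ for $t'>t$. Since $\psi'\ge2b$,

$$
m^-(\lambda_2)-m^-(\lambda_1)\ge c(\lambda_2-\lambda_1)=c\gamma\sigma^3 .
$$

The constants $c$ and $\gamma$ do not depend on $\sigma$, and the lemma follows. ∎

**From now on $b$, $\sigma$, $H$, $\lambda_1$ and $\lambda_2$ are fixed**, so that Lemma 6 holds and, in Case II, Lemma 7 holds. The only remaining small parameter is $\delta$.

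### 5.6 The ellipsoid and the incoming radiation

Let $D(y,z)=(\delta y,z)$ and $\Omega=D(B)$. The maps

$$
\xi\mapsto n_\pm(\xi)=\frac{(\delta^2\xi,\pm1)}{\sqrt{1+\delta^4|\xi|^2}}
$$

are diffeomorphisms of $\mathbb R^2$ onto open hemispheres. So the sum of the two images of $\mu$ has a smooth density $g_\delta\ge0$ with respect to $dn/4\pi$. We take

$$
f(n)=N\big(b+g_\delta(n)\big).
$$

For $\lambda\in[\lambda_1,\lambda_2]$, the remaining choices are:

- Case I: $k(t)=t^{-\alpha}$, $N=1$ and $p=\lambda$.
- Case II: $k$ as in (1), $N=1/\delta$ and $p=2N^2\lambda$.

Let $X=\{v\in L^1(B):b/2\le v\le b+3\}$. For $v\in X$, put $w=Nv\circ D^{-1}$ and

$$
\mathcal R_\lambda v=N^{-1}(\mathcal T_pw)\circ D.
$$

Fixed points of $\mathcal R_\lambda$ give exact solutions of (2). We claim that

$$
\mathcal R_\lambda v=W_\delta[\lambda v^{-\alpha}1_B]+O(\delta)\quad\text{in }L^\infty(B),\tag{11}
$$

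uniformly for $v\in X$ and $\lambda\in[\lambda_1,\lambda_2]$.

In both cases $pk(Nv)=\lambda v^{-\alpha}+O(\delta)$. Since $\Omega\subset\{|y|<\delta\}$, we have $s\le2\delta/|(n_1,n_2)|$, and hence $\langle s\rangle\le\pi\delta$. Average (4) and divide by $N$. The second term contributes $O(\delta)$, and the background contributes $b\langle e^{-\tau}\rangle=b+O(\delta)$. For the beams,

$$
\tau\big(Dx,n_\pm(\xi)\big)=\sqrt{1+\delta^4|\xi|^2}\int_0^\infty\big(pk(Nv)1_B\big)\big(x-t(\delta\xi,\pm1)\big)\,dt,
$$

and the integrand is supported in an interval of length at most $2$. This proves (11).

**Lemma 8.** For small $\delta$ there are disjoint, nonempty, closed, convex sets $X_1,X_2\subset X$ such that $\mathcal R_\lambda X_j\subset X_j$ for all $\lambda\in[\lambda_1,\lambda_2]$.

*Proof.* Fix $r<1$ with $r^{-1}(\Lambda(h_*)-3\gamma\sigma^3)<\lambda_1$. Define

$$
\kappa_1(y,z)=\frac1r\,\kappa_H\Big(\frac y{r\delta},\frac zr\Big),\qquad\kappa_2(y,z)=K(h_*,z)1_{|z|\le1}.
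$$

For small $\delta$, the support of $\kappa_1$ lies in $B$. A change of variables gives

$$
W_\delta[\kappa_1](y,z)=W_1[\kappa_H]\Big(\frac y{r\delta},\frac zr\Big).
$$

Also $W_\delta[\kappa_2]=E(h_*,z)$ on $B$. By Lemma 6, (8) and $\Lambda(h_*)>\lambda_2$, there is $\eta\in(0,b/2)$, independent of $\delta$, such that on $B$

$$
\kappa_1\big(W_\delta[\kappa_1]+\eta\big)^\alpha\le\lambda_1,\qquad\kappa_2\big(W_\delta[\kappa_2]-\eta\big)^\alpha\ge\lambda_2 .
$$

Set

$$
X_1=\{v\in X:v\le W_\delta[\kappa_1]+\eta\},\qquad X_2=\{v\in X:v\ge W_\delta[\kappa_2]-\eta\}.
$$

These sets are closed and convex. They contain the constants $b/2$ and $b+3$, respectively. For $\lambda\in[\lambda_1,\lambda_2]$,

$$
v\in X_1\ \Longrightarrow\ \lambda v^{-\alpha}1_B\ge\kappa_1,\qquad
v\in X_2\ \Longrightarrow\ \lambda v^{-\alpha}1_B\le\kappa_2.\tag{12}
$$

Since $W_\delta$ reverses order, both sets are invariant once the error in (11) is less than $\min(\eta,1)$.

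By (ii), $\kappa_1(0)=r^{-1}K(h_*+2\sigma,0)>K(h_*,0)=\kappa_2(0)$. So $\kappa_1>\kappa_2$ near the origin, and (12) shows that $X_1\cap X_2=\emptyset$. ∎

*Proof of Theorem 4(b).* In Case I, Lemma 1 and Schauder's theorem give a fixed point of $\mathcal R_{\lambda_1}$ in each $X_j$. These are two solutions of (2) with $p=\lambda_1$. Multiplying $f$, $w$ and $G$ by $\lambda_1^{-1/\alpha}$ gives two solutions with $p=1$. ∎

### 5.7 Prescribing the mass

We are now in Case II. The left side of (3) equals $2\delta\,\mathcal M(\lambda,v)$, where

$$
\mathcal M(\lambda,v)=\lambda\int_BNL(Nv)\,dx=\lambda\int_B\frac{dx}v+O(\delta).
$$

**Lemma 9.** Fix $\lambda\in[\lambda_1,\lambda_2]$. As $\delta\to0$, uniformly over the fixed points $v\in X$ of $\mathcal R_\lambda$,

$$
m^-(\lambda)-o(1)\le\mathcal M(\lambda,v)\le m^+(\lambda)+o(1).
$$

*Proof.* Put $\mathcal S_\delta v=W_\delta[\lambda v^{-2}1_B]$. This map sends $X$ to $X$ and preserves order. It is Lipschitz in the supremum norm, uniformly in $\delta$.

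If $v\in X$ is continuous on $\overline B$, then $\mathcal S_\delta v(x)$ is jointly continuous in $(\delta,x)\in[0,1]\times\overline B$. This follows from dominated convergence, because a line meets $\partial B$ in at most two points. In particular, $\mathcal S_\delta v\to\mathcal S_0v$ uniformly.

Let $\underline v_j=\mathcal S_0^j(b/2)$ and $\overline v_j=\mathcal S_0^j(b+3)$. These functions are continuous on $\overline B$. By (11) and induction on $j$, every fixed point $v$ satisfies

$$
\underline v_j-o(1)\le v\le\overline v_j+o(1)\qquad\text{as }\delta\to0,\text{ for each fixed }j.\tag{13}
$$

The sequence $\underline v_j$ increases and the sequence $\overline v_j$ decreases. Each pointwise limit $v_\infty$ satisfies $v_\infty=\mathcal S_0v_\infty$.

Consider a vertical chord $|z|\le\ell=\sqrt{1-|y|^2}$. Put

$$
2h=\int_{-\ell}^\ell\lambda v_\infty^{-2}\,dz,\qquad t=-h+\int_{-\ell}^z\lambda v_\infty^{-2}\,dz'.
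$$

The equation $v_\infty=\mathcal S_0v_\infty$ says that $v_\infty=b+2e^{-h}\cosh t$. Since $\lambda\,dz=v_\infty^2\,dt$, we obtain

$$
\lambda\ell=\Lambda(h),\qquad\lambda\int_{-\ell}^\ell\frac{dz}{v_\infty}=\int_{-h}^hv_\infty\,dt=\psi(h).
$$

Thus $h^-(\lambda\ell)\le h\le h^+(\lambda\ell)$. Integrating over $y$ gives

$$
m^-(\lambda)\le\lambda\int_B\frac{dx}{v_\infty}\le m^+(\lambda).
$$

Now use (13), letting first $\delta\to0$ and then $j\to\infty$. ∎

*Proof of Theorem 3.* By Lemma 7, we can choose $m_1,m_2$ with

$$
m^+(\lambda_1)<m_1<m_2<m^-(\lambda_2).
$$

Fix $\delta$ so small that Lemma 8 holds and, by Lemma 9:

- every fixed point $v\in X$ of $\mathcal R_{\lambda_1}$ has $\mathcal M(\lambda_1,v)<m_1$;
- every fixed point $v\in X$ of $\mathcal R_{\lambda_2}$ has $\mathcal M(\lambda_2,v)>m_2$.

This fixes $\Omega$ and $f$.

Let $\hat m\in(m_1,m_2)$, and let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[\lambda_1,\lambda_2]$. For $j=1,2$, the map

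$$
(\lambda,v)\longmapsto\Big(\Pi\big(\lambda+\hat m-\mathcal M(\lambda,v)\big),\ \mathcal R_\lambda v\Big)
$$

sends $[\lambda_1,\lambda_2]\times X_j$ into itself. By Lemma 1 it is continuous and has relatively compact range. Schauder's theorem gives a fixed point $(\lambda,v)$.

If $\lambda=\lambda_1$, then $\mathcal M(\lambda_1,v)\ge\hat m$, which is excluded. If $\lambda=\lambda_2$, then $\mathcal M(\lambda_2,v)\le\hat m$, which is also excluded. So $\lambda$ is an interior point, and therefore $\mathcal M(\lambda,v)=\hat m$.

Thus each $X_j$ yields a solution of the gas problem with $m=2\delta\hat m$. The two temperatures differ because $X_1$ and $X_2$ are disjoint. This holds for every $m\in(2\delta m_1,2\delta m_2)$. ∎
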